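\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The optimal range of local well-posedness for the complex Ginzburg--Landau equation, and blow-up for all coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for the non-dissipative complex Ginzburg--Landau equation with nonlinearity $|u|^{q-2}u$ on an arbitrary open set. For every choice of the coefficients, we prove that local strong solutions exist and are unique for all data in $H^1_0\cap L^q$ if and only if $q$ does not exceed the Sobolev exponent $2^*$. We also construct blow-up solutions with smooth compactly supported data for all coefficients, exponents, dimensions and open sets. When $q>2^*$, smooth data with arbitrarily short life span are dense in $H^1_0\cap L^q$. For suitable coefficients and $q$ slightly above $2^*$, uniqueness fails in the whole space even for the zero datum.
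\end{abstract}

\section{Introduction}

The subject of this paper is the initial-boundary value problem
\begin{equation}\tag*{(CGL)}
\left\{
\begin{aligned}
&u_t-(\lambda+i\alpha)\Delta u-(\kappa+i\beta)|u|^{q-2}u-\gamma u=f &&\text{in }(0,T)\times\Omega,\\
&u=0&&\text{on }(0,T)\times\partial\Omega,\\
&u(0)=u_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Throughout, $\Omega\subset\R^N$ is a non-empty open set, $\lambda,\kappa>0$, $\alpha,\beta,\gamma\in\R$ and $2<q<\infty$. We put $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ for $N\le2$. The complex unknown $u$ models the amplitude of a pattern near the onset of an instability, and the sign $\kappa>0$ means that the nonlinearity amplifies it (Aranson \& Kramer \cite{AK}). For the opposite sign, global solutions can be obtained by monotonicity methods under conditions on the coefficients; see Okazawa \& Yokota \cite{OY}.

For $\kappa>0$, Kuroda \& \^Otani \cite{KO1} proved that (CGL) has a unique local strong solution for all $u_0\in H^1_0$ and $f\in L^2(0,T;L^2)$ if $\Omega$ is a bounded $C^2$ domain and $q<2^*$. In \cite{KO2} they extended this to uniformly $C^2$ domains. Critical exponents are accessible to the abstract theory of Pr\"uss, Simonett \& Wilke \cite{PSW}, and a local theory for $q=2^*$ on $\R^N$, $3\le N\le6$, can be found in Gao, Xin \& Zheng \cite{GXZ}.

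Negative results are harder to obtain, because (CGL) has no comparison principle and in general no monotone energy. Cazenave, Dickstein \& Weissler \cite{CDW} proved blow-up in the variational case $\alpha/\lambda=\beta/\kappa$. Masmoudi \& Zaag \cite{MZ} constructed blow-up solutions on $\R^N$ under the condition
\[
\Big(\frac\beta\kappa\Big)^2+q\,\frac{\alpha\beta}{\lambda\kappa}<q-1;
\]
see \cite{CHNW} for their stability and \cite{DNZ1} for the case of equality. Duong, Nouaili \& Zaag \cite{DNZ2} allowed arbitrary $\beta$ when $\Omega=\R$ and $\alpha=0$, by means of flat profiles of the kind known for the heat equation \cite{BK}. They left the cases $\alpha\ne0$ and $N\ge2$ open, and expected that restrictions on the coefficients might appear when $\alpha\neq0$.

Our purpose is to determine exactly when the theorem of \cite{KO1} holds. The answer is $q\le2^*$, whatever the open set and the coefficients (Theorem \ref{T1}). Sufficiency follows the familiar lines of the critical theory, and we give a short proof that needs no boundary regularity. The main new points are necessity and its source, a blow-up construction with no restriction on $\alpha,\beta,\gamma,q,N$ or $\Omega$ (Theorem \ref{T2}). In particular, flat blow-up occurs in all the cases left open in \cite{DNZ2}.

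We also show that existence and uniqueness can each fail immediately above $2^*$ (Theorems \ref{T3} and \ref{T4}). The solution responsible for non-uniqueness resembles those of Haraux \& Weissler \cite{HW} for the heat equation. Theirs occur for $q<2^*$, however, and are not strong solutions. A different mechanism of non-uniqueness, for $\kappa=0$, $N=3$ and $q=4$, was found by Dahne \& \v Sver\'ak \cite{DS}.

The blow-up proof first builds an approximate solution of arbitrarily high order, so that crude linear estimates suffice to correct it. This principle appears in Kichenassamy \& Littman \cite{KL} and in Cazenave, Han \& Martel \cite{CHM}, where the equation is solved backward from the blow-up time. That is not possible for (CGL). We instead construct a right inverse of the linearized operator from an inner and an outer problem, as in parabolic gluing methods \cite{DPW}. No eigenvalue has to be computed, which is why the coefficients are unrestricted.

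Section 2 contains the notation and the main results. Section 3 treats the auxiliary linear equation, and Section 4 proves Theorem \ref{T2}. Sections 5 and 6 prove the two directions of Theorem \ref{T1}, the latter together with Theorem \ref{T3}. Theorem \ref{T4} is proved in Section 7.

\section{Preliminaries}

Functions are complex valued. We write $|u|_r$ for the $L^r$ norm, $(u,v)=\int u\bar v$, $B_r=\{|x|<r\}$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. We abbreviate
\[
a=\lambda+i\alpha,\qquad b=\kappa+i\beta,\qquad m=q-2,\qquad \sigma=\frac b{m\kappa},\qquad F(z)=|z|^mz,
\]
so that $\Re\sigma=1/m$. The real derivative of $F$ is $DF(z)v=|z|^m(v+mz\Re(v/z))$. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. The following spaces are used.
\begin{itemize}
\item $E=H_0^1(\Omega)\cap L^q(\Omega)$ and $D=\{u\in H^1_0(\Omega):\Delta u\in L^2(\Omega)\}$.
\item $\cH^S=L^2(0,S;L^2(\Omega))$.
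\item $\cW^S=\{u\in C([0,S];H^1_0):u_t,\Delta u\in\cH^S\}$, with norm $\sup_t|u|_{H^1}+\|u_t\|_{\cH^S}+\|\Delta u\|_{\cH^S}$.
\item $\cC_s$ is the Banach space of continuous $g$ on $\R^N$ with $\sup\langle y\rangle^{-s}|g(y)|<\infty$.
\end{itemize}

We recall two facts about the Dirichlet Laplacian, which is self-adjoint on $D$. First, by the spectral theorem, the problem $u_t-a\Delta u=g\in\cH^S$, $u(0)=u_0\in H^1_0$ has a unique solution in $\cW^S$, and
\begin{equation}\label{MR}
\|u\|_{\cW^S}\le C(|u_0|_{H^1}+\|g\|_{\cH^S})\qquad\text{uniformly in }S\le T.
\end{equation}
Second, the kernel of $e^{t\Delta}$ lies between $0$ and the Gauss kernel of $\R^N$. By the extension of Gaussian bounds to complex times \cite[Theorem 3.4.8]{Da}, the kernel of $e^{ta\Delta}$ is then bounded in modulus by $Ct^{-N/2}e^{-c|x-y|^2/t}$, with $C,c>0$ depending only on $N$ and $a$. Hence
\begin{equation}\label{Linf}
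|e^{ta\Delta}u|_\infty\le c_1|u|_\infty,\qquad c_1=c_1(N,a)\ge1.
\end{equation}
On $\R^N$ the kernel is $G_t=(4\pi at)^{-N/2}e^{-|x|^2/(4at)}$. It satisfies $|G_t|=c_0\Gamma_t$, where $c_0=(|a|/\lambda)^{N/2}$ and $\Gamma_t$ is the Gauss kernel with diffusivity $|a|^2/\lambda$.

A \emph{strong solution} on $[0,S]$ is a function $u\in\cW^S$ with $F(u)\in\cH^S$ that satisfies (CGL). This is the class of \cite[Theorem 1]{KO1}. A strong solution on a half-open interval is one on each compact subinterval. We call (CGL) \emph{uniquely solvable} for $(u_0,f)$ if it has a strong solution on some interval $[0,S]$, $S>0$, and any two strong solutions agree where both are defined.

\begin{Thm}[Optimal range of local well-posedness]\label{T1}
For every open set $\Omega$ and all coefficients, the following are equivalent.
\begin{itemize}
\item[(a)] $q\le2^*$.
\item[(b)] (CGL) is uniquely solvable for all $u_0\in E$ and $f\in\cH^T$.
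\item[(c)] (CGL) is uniquely solvable for all $u_0\in E$ and $f=0$.
\end{itemize}
If they hold, then $E=H^1_0$ and uniqueness holds among all distributional solutions in $C([0,S];H^1_0)$. Each $(u_0,f)$ has a neighborhood on which the solution map into some $\cW^S$ is Lipschitz. Moreover, either the solution extends to $[0,T]$, or $\int_0^{T_m}|F(u)|_2^2\,dt=\infty$ at its maximal time $T_m$.
\end{Thm}

\begin{Thm}[Blow-up for all coefficients]\label{T2}
Let $f=0$ and $x_0\in\Omega$. Let $P$ be a real homogeneous polynomial of degree $2k\ge4$ that is positive on $\R^N\setminus\{0\}$. For every sufficiently small $T>0$, there are $u_0\in C_c^\infty(\Omega)$ and a strong solution $u$ on $[0,T)$ that is bounded outside every neighborhood of $(T,x_0)$ and satisfies
\[
u(t,x)=\big[m\kappa\,(T-t+P(x-x_0))\big]^{-\sigma}(1+o(1))\qquad\text{as }(t,x)\to(T,x_0).
\]
\end{Thm}

Thus the blow-up alternative in \cite[Theorem 2]{KO1} occurs for every choice of the coefficients.

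\begin{Thm}[Ill-posedness in the supercritical case]\label{T3}
Let $q>2^*$ and $f=0$.
\begin{itemize}
\item[(i)] No $u_0\in H^1_0\setminus L^q$ admits a strong solution.
\item[(ii)] For every $\varepsilon>0$, there is a dense subset of $E$ consisting of data $u_0\in C_c^\infty(\Omega)$ that have a strong solution on some $[0,T_0)$, $T_0<\varepsilon$, which is bounded on compact subintervals and satisfies $|u(t)|_2\to\infty$ as $t\uparrow T_0$.
\item[(iii)] The data for which (CGL) is not uniquely solvable are dense in $E$.
\item[(iv)] If $\alpha/\lambda=\beta/\kappa$, the data admitting no strong solution form a dense $G_\delta$ subset of $E$.
\end{itemize}
\end{Thm}

\begin{Thm}[Non-uniqueness for the zero datum]\label{T4}
Let $\Omega=\R^N$, $N\ge5$, $\gamma=0$, $f=0$, $\lambda>0$ and $\alpha\ne0$. There is $\delta>0$ such that, for each $q\in(2^*,2^*+\delta)$ and suitable $\kappa>0$, $\beta\in\R$, problem (CGL) with $u_0=0$ has a strong solution on $[0,T]$ with $u(t)\ne0$ for all $t>0$.
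\end{Thm}

Part (i) of Theorem \ref{T3} explains why the question has to be posed in $E$. For general coefficients we do not decide whether it is existence or uniqueness that fails in (iii). Part (iv) and Theorem \ref{T4} show that both failures occur.

\section{Solvability of Auxiliary Equation}

In Sections 3 and 4, time runs over $[-T,0)$ with $T\le1/8$, and $\tau=-t$. We assume $B_4\subset\Omega$ and fix an integer $k\ge2$. Solutions on $\Omega$ are understood to be of class $\cW$ on compact subintervals. For exponents $M,K>0$ to be chosen, put
\[
\hat x=\min\{|x|,1\},\qquad \mu=\tau+\hat x^{2k},\qquad \Theta=(\tau+\hat x^2)^{M/2}\mu^{-K}.
\]
Let $|v|_*=\max\{|v|_\infty,\varepsilon_0|v|_2\}$, where $0<\varepsilon_0\le|B_4|^{-1/2}$. This equals $|v|_\infty$ if $v$ is supported in $B_4$, and $e^{ta\Delta}$ has norm at most $c_1$ for $|\cdot|_*$. Define Banach spaces $X$ and $Y$ by the norms
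\[
\|v\|_X=\esssup_t\Big|\frac v\Theta\Big|_*,\qquad
\|g\|_Y=\esssup_t\Big|\frac g{\Theta(\mu^{-1}+T^{-1})}\Big|_*.
\]
We consider, with no prescribed initial value, the equation
\begin{equation}\tag*{(AE)}
\cL v:=v_t-a\Delta v-Vv=g.
\end{equation}
Here $V(t,x)$ is a measurable family of real-linear maps of $\C$. With $V_0(t)=b\,DF((m\kappa\tau)^{-\sigma})$, we assume
\begin{equation}\label{V}
|V|\le\frac{C_0}\mu+C_1\quad\text{in }\Omega,\qquad |V-V_0|\le C_1\tau^{-2/3}\quad\text{for }|x|\le2\tau^{1/3}.
\end{equation}

\begin{Prop}\label{Plin}
There are $K>0$ and $M\ge2kK$, depending only on $N,a,b,m,k,C_0$, with the following property. For every $C_1$ there are $T_*,C>0$ such that, if $T\le T_*$ and \eqref{V} holds, there is a linear map $\cR:Y\to X$ with
\[
\cL\cR g=g,\qquad \|\cR g\|_X\le C\|g\|_Y.
\]
Moreover, $(\cR g)(-T)$ belongs to $C_c^\infty(B_1)$ and has $C^1$ norm at most $C_T\|g\|_Y$. None of these constants depends on $\Omega$, $\varepsilon_0$ or the particular $V$.
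\end{Prop}

It will be essential that $M$ and $K$ do not depend on $C_1$. We begin with the inner problem, in which $V$ is replaced by $V_0$.

\begin{Lem}[Inner problem]\label{Lin}
There is $K_1=K_1(N,a,b,m)$ such that the following holds for every $M>0$ and all $K>K_1$ outside a countable set. To each measurable $g$ on $[-T,0)\times\R^N$ with $|g|\le A\tau^{-K-1}(\tau+|x|^2)^{M/2}$ one can assign, linearly, a mild solution of $z_t-a\Delta z-V_0z=g$ such that $z(-T)\in C^\infty$ and
\begin{equation}\label{zin}
|z|+\sqrt\tau\,|\nabla z|\le CA\,\tau^{-K}(\tau+|x|^2)^{M/2},
\end{equation}
with $C$ independent of $T$.
\end{Lem}

\begin{proof}
Multiply $z$ and $g$ by the unimodular factor $(m\kappa\tau)^{i\Im\sigma}$. The equation becomes
\begin{equation}\label{J}
z_t=a\Delta z+\tau^{-1}Jz+g,\qquad Jz=z/m+m\sigma\Re z.
\end{equation}
By parabolic scaling it suffices to treat \eqref{J} on $[-1,0)$, with $A=1$.

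Let $Z(t,t')$ be the propagator of \eqref{J} on $\cC_M$, and write $\tau'=-t'$. We iterate Duhamel's formula and use $|G_t|=c_0\Gamma_t$. This gives
\begin{equation}\label{Z}
|Z(t,t')\psi|\le c_0\sum_{n\ge0}\frac{(K_1\log(\tau'/\tau))^n}{n!}\,\Gamma_{t-t'}*|\psi|
=c_0\Big(\frac{\tau'}\tau\Big)^{K_1}\Gamma_{t-t'}*|\psi|,
\end{equation}
where $K_1=c_0|J|$. Since $|\nabla G_t|\le Ct^{-1/2}\Gamma_{2t}$, Duhamel's formula also shows that $\nabla Z(t,t')$ is bounded on $\cC_M$ for $t>t'$. As $Z$ commutes with derivatives, subdividing $[t',t]$ shows that $Z(t,t')\psi$ is smooth.

Define $(\cS\psi)(y)=4^{M/2-K}(Z(-\frac14,-1)\psi)(y/2)$. By scaling and \eqref{Z},
\[
|\cS^n\psi(y)|=4^{n(M/2-K)}\big|(Z(-4^{-n},-1)\psi)(2^{-n}y)\big|
\le C\,4^{n(M/2-K+K_1)}\langle2^{-n}y\rangle^M\|\psi\|_{\cC_M}.
\]
Hence $(1-\chi(2^{-n}\cdot))\cS^n$ has norm at most $C4^{n(K_1-K)}$. The operator $\chi(2^{-n}\cdot)\cS^n$ is compact by Ascoli's theorem. So the complexification of the real-linear operator $\cS$ has essential spectral radius at most $4^{K_1-K}<1$, and its spectrum outside the disc of that radius is countable. Since $K$ enters $\cS$ only through the factor $4^{-K}$, the spectrum misses the unit circle for all but countably many $K>K_1$. For such $K$, let $\Pi$ be the real Riesz projection for the spectrum outside the unit disc. Then $\cS^n(1-\Pi)$ and $\cS^{-n}\Pi$ decay exponentially in norm.

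In terms of $z_n(y)=4^{n(M/2-K)}z(-4^{-n},2^{-n}y)$, equation \eqref{J} gives $z_{n+1}=\cS z_n+g_n$. The Duhamel terms $g_n$ are bounded in $\cC_M$, by scaling and \eqref{Z}. We make the Lyapunov--Perron choice $z_0=-\sum_{j\ge0}\cS^{-j-1}\Pi g_j$. Then
\[
z_n=\sum_{j<n}\cS^{n-1-j}(1-\Pi)g_j-\sum_{j\ge n}\cS^{n-1-j}\Pi g_j
\]
is bounded in $\cC_M$. Together with \eqref{Z}, this proves the bound on $z$ in \eqref{zin}. Since $z_0=\cS(\cS^{-1}\Pi z_0)$, the function $z_0$ is smooth and $\|\nabla z_0\|_{\cC_M}\le C$. The bound on $\nabla z$ now follows from Duhamel's formula with kernel $G$ on $[\max\{4t,-1\},t]$.
\end{proof}

For the outer problem we need an interior estimate.

\begin{Lem}\label{Lgrad}
Let $v_t-a\Delta v=g$ in $(t_0,t)\times\Omega$ with the Dirichlet condition, where $v(t_0)=0$, $t-t_0\le1$, $g\in L^2$ and $|g|\le1$. Then $|v(t)|_\infty\le c_1(t-t_0)$, and $|\nabla v(t)|\le C(N,a)(t-t_0)^{1/2}$ on $B_1$.
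\end{Lem}

\begin{proof}
The first bound follows from \eqref{Linf}. With $\eta=\chi(\cdot/2)$ we have, on $\R^N$,
\[
(\partial_t-a\Delta)(\eta v)=\eta g-2a\,\mathrm{div}(v\nabla\eta)+av\Delta\eta.
\]
In Duhamel's formula for the gradient, the first term contributes at most $C(t-t_0)^{1/2}$. The other two are supported in $B_4\setminus B_2$. On $B_1$ they contribute at most $C\sup|v|$, because $\nabla G_s$ and $\nabla^2G_s$ are bounded on $\{|x|\ge1\}$ uniformly in $s$.
\end{proof}

\begin{Lem}[Outer problem]\label{Lout}
Let $K>K_2:=16^kc_1C_0$. To each $g\in Y$ that vanishes for $|x|<\tau^{1/3}$ one can assign, linearly, a function $v$ with $v(-T)=0$ and
\[
\|v\|_X\le C\|g\|_Y,\qquad \|\cL v-g\|_Y\le CT^{1/6}\|g\|_Y.
\]
\end{Lem}

\begin{proof}
Let $\|g\|_Y=1$. For $j\ge0$ put
\[
r_j=2^{-j},\quad S_j=\min\{T,r_j^3\},\quad \mu_j(t)=\tau+r_j^{2k},\quad e_j(t)=r_j^M\mu_j^{-K}(\mu_j^{-1}+T^{-1}).
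\]
Write $g=\sum g_j$, where $g_0$ is the restriction of $g$ to $|x|>1/2$, and $g_j$ for $j\ge1$ is its restriction to $r_j/2<|x|\le r_j$. Then $g_j=0$ for $\tau>S_j$. Put
\[
\zeta_0=1-\chi(4x),\qquad \zeta_j=\chi(x/r_j)-\chi(4x/r_j)\quad(j\ge1),
\]
so that $\zeta_jg_j=g_j$. For $x\in\supp\zeta_j$ and $\tau\le S_j$, we have $\mu\ge16^{-k}\mu_j$, and the weights defining $X$ and $Y$ are comparable to $r_j^M\mu_j^{-K}$ and $e_j$ respectively. In particular $|g_j(t)|_*\le Ce_j(t)$.

Let $v_j$ vanish for $t\le-S_j$ and solve the Dirichlet problem
\[
\partial_tv_j-a\Delta v_j=\mathbf 1_{\supp\zeta_j}Vv_j+g_j=:f_j.
\]
The potential here is bounded by $16^kC_0/\mu_j+C_1$. Duhamel's formula and Gronwall's inequality give
\[
|v_j(t)|_*\le C\int_{-S_j}^t\Big(\frac{\mu_j(s)}{\mu_j(t)}\Big)^{K_2}e_j(s)\,ds\le Cr_j^M\mu_j(t)^{-K},
\]
since $K>K_2$ and $S_j\le T$. It follows that $|f_j(t)|_*\le Ce_j(t)$.

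Set $v=\sum\zeta_jv_j$. The sum is finite on compact time intervals, the supports have bounded overlap, and those with $j\ge1$ lie in $\overline{B_1}$. Hence $\|v\|_X\le C$. Furthermore,
\[
\cL v-g=-a\sum_j(2\nabla\zeta_j\cdot\nabla v_j+v_j\Delta\zeta_j),
\]
and all these terms are supported in $\overline{B_1}$. As $e_j$ increases with $t$, Lemma \ref{Lgrad} bounds the $j$-th term by $C(S_j^{1/2}r_j^{-1}+S_jr_j^{-2})e_j$. This is at most $CT^{1/6}e_j$, because $r_j\ge S_j^{1/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Plin}]
Let $K_*=\max\{K_1,K_2\}$ and $M=2k(K_*+1)$. Choose $K\in(K_*,K_*+1)$ admissible in Lemma \ref{Lin}. In the region $|x|\le2\tau^{1/3}$ we have $\hat x=|x|$, $\tau\le\mu\le C\tau$ and $T^{-1}\le\tau^{-1}$. So the weights of $X$ and $Y$ are comparable there to those of Lemma \ref{Lin}.

Given $g\in Y$, let $z$ be the solution assigned by Lemma \ref{Lin} to $g_{\rm in}=g\mathbf 1_{\{|x|<\tau^{1/3}\}}$. With $\zeta=\chi(x/\tau^{1/3})$ we have
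\[
\cL(\zeta z)=g_{\rm in}+(V_0-V)\zeta z+g',\qquad g'=z(\zeta_t-a\Delta\zeta)-2a\nabla\zeta\cdot\nabla z.
\]
Now $|\zeta_t|+|\Delta\zeta|+|\nabla\zeta|^2\le C/\tau$. Therefore \eqref{zin} and \eqref{V} yield
\[
\|\zeta z\|_X+\|g'\|_Y\le C\|g\|_Y,\qquad \|(V_0-V)\zeta z\|_Y\le CT^{1/3}\|g\|_Y.
\]
The function $g-g_{\rm in}-g'$ vanishes for $|x|<\tau^{1/3}$. Let $v$ be assigned to it by Lemma \ref{Lout}, and put $\cR'g=\zeta z+v$. Then $\|\cR'\|_{Y\to X}\le C$ and $\|\cL\cR'-1\|_{Y\to Y}\le CT^{1/6}$. For small $T$, the operator $\cR=\cR'(\cL\cR')^{-1}$ is the required right inverse. The assertion on the initial value follows from $(\cR'g)(-T)=(\zeta z)(-T)$ and Lemma \ref{Lin}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Put $\rho=\tau+P(x)$ and $\cE(U)=U_t-a\Delta U-bF(U)-\gamma U$.

\begin{Lem}[Approximate solution]\label{Lapp}
For every $L>0$ there is a smooth function $h$ on $\{0<\tau\le1,\ |x|\le2\}$ such that $\Phi=-\sigma\log(m\kappa\rho)+h$ satisfies
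\[
|h|\le C\rho^{1/3},\qquad |\cE(e^\Phi)|\le C\rho^L.
\]
All derivatives of $h$ are bounded where $\rho$ is bounded away from zero. These bounds are uniform for $|\gamma|\le1$.
\end{Lem}

\begin{proof}
Since $\rho_t=-1$ and $b|e^\Phi|^m=\sigma\rho^{-1}e^{m\Re h}$, we have
\[
\mathcal T(h):=\rho e^{-\Phi}\cE(e^\Phi)=\rho h_t-\sigma(e^{m\Re h}-1)-a\rho(\Delta\Phi+\nabla\Phi\cdot\nabla\Phi)-\gamma\rho.
\]
Let $\cA_j$ be the complex span of the functions
\[
x^\nu\rho^n(\log\rho)^l,\qquad \nu\in\mathbb N_0^N,\quad n\in\mathbb Z,\quad l\in\mathbb N_0,\quad |\nu|+2kn=j.
\]
Then $\cA_j\cA_{j'}\subset\cA_{j+j'}$. Spatial derivatives map $\cA_j$ into $\cA_{j-1}$, while $\Re$ and $\rho\partial_t$ preserve $\cA_j$. Since $|x|^{2k}\le C\rho$, each element of $\cA_j$ is $O(\rho^s)$ for every $s<j/(2k)$.

The operator $\rho\partial_t-m\sigma\Re$ maps $\cA_j$ \emph{onto} itself. Indeed, on $x^\nu\rho^np(\log\rho)$ it acts by $p\mapsto-p'-np-m\sigma\Re p$, and a linear system of ordinary differential equations with constant coefficients and polynomial right-hand side has a polynomial solution.

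Write $O_j$ for a function that, for every $s$, is a finite sum of elements of spaces $\cA_{j'}$ with $j'\ge j$, plus $O(\rho^s)$. We have $\mathcal T(0)=O_{2k-2}$, and $2k-2>0$. Suppose that $h$ is a finite sum of elements of degree at least $2k-2$, and that $\mathcal T(h)=g_j+O_{j+1}$ with $g_j\in\cA_j$, $j\ge2k-2$. For $h_j\in\cA_j$, Taylor's formula for the exponential gives
\[
\mathcal T(h+h_j)=\mathcal T(h)+(\rho\partial_t-m\sigma\Re)h_j+O_{j+1}.
\]
Here we used that the new terms containing spatial derivatives have degree at least $j+2k-2$. By surjectivity we can choose $h_j$ with $\mathcal T(h+h_j)=O_{j+1}$.

After finitely many steps, $\mathcal T(h)=O(\rho^{L+1+1/m})$. Also $h=O(\rho^{1/3})$, because $(2k-2)/(2k)\ge1/2$. If we use a fixed real-linear right inverse on each $\cA_j$, all coefficients are polynomials in $\gamma$. This gives the uniformity.
\end{proof}

The next statement includes a background $w$, which is needed in Section 6.

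\begin{Prop}\label{Pblow}
Let $B_4\subset\Omega$ and $|\gamma|\le1$. Let $w\in C_c^\infty(\Omega)$ vanish on $B_4$ and satisfy $|w|+|\Delta w|\le1$. There are $L$ and $T_*>0$, depending only on $N,a,b,m,P$, such that for $T\le T_*$ the equation $\cE(u)=0$ has a strong solution on $[-T,0)$ with
\begin{equation}\label{close}
|u-\chi e^\Phi-w|\le1.
\end{equation}
Moreover, $u(-T)-w\in C_c^\infty(B_2)$, and its $C^1$ norm is bounded independently of $\Omega$, $\gamma$ and $w$.
\end{Prop}

\begin{proof}
Put $U=\chi e^\Phi+w$ and $V=b\,DF(U)+\gamma$. On $B_2$ we have $\rho\ge c(P)\mu$. Also $|U|^m\le2/(m\kappa\rho)+C$ there, since $h\to0$ as $\rho\to0$. For $|x|\le2\tau^{1/3}$ we have $P(x)\le C\tau^{4/3}$, and hence $U=(m\kappa\tau)^{-\sigma}(1+O(\tau^{1/3}))$. Thus \eqref{V} holds with $C_0$ \emph{independent of $L$}.

We may therefore first take $M,K$ from Proposition \ref{Plin}, and then set $L=M/2$, which determines $C_1$. Finally we choose $\varepsilon_0$ so small that $|\cE(w)|_*=|\cE(w)|_\infty$. The constants below do not depend on $T,\Omega,\gamma,w$.

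On $B_1$ we have $|\cE(U)|\le C\rho^{M/2}\le C\Theta$. Outside $B_1$, the weight $\Theta$ is comparable to $1$, and $\cE(U)$ is bounded in $|\cdot|_*$. Hence $\|\cE(U)\|_Y\le CT$.

The function $u=U+\cR g$ solves $\cE(u)=0$ provided that
\begin{equation}\label{fix}
g=-\cE(U)+\mathcal N(\cR g),\qquad \mathcal N(v)=b\big(F(U+v)-F(U)-DF(U)v\big).
\end{equation}
Let $m_1=\min\{m,1\}$. For $|v|,|v'|\le1$ we have
\[
|\mathcal N(v)-\mathcal N(v')|\le C\mu^{-1}(|v|+|v'|)^{m_1}|v-v'|.
\]
Indeed, $DF$ is $m$-H\"older continuous if $m\le1$, and $(|U|+1)^{m-1}\le C/\mu$ if $m>1$.

Since $(\tau+\hat x^2)^k\le C\mu$ and $M\ge2kK$, the weight $\Theta$ is bounded. So $|\cR g|\le CT$ on the ball $\|g\|_Y\le2\|\cE(U)\|_Y$. For small $T$, the right-hand side of \eqref{fix} has Lipschitz constant at most $CT^{m_1}\le1/2$ on this ball and maps it into itself. Its fixed point gives $u$ and \eqref{close}. The assertion on $u(-T)$ follows from Proposition \ref{Plin} and Lemma \ref{Lapp}.
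\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\ell>0$ with $B_4\subset\ell^{-1}(\Omega-x_0)$ and $\ell^2|\gamma|\le1$. Apply Proposition \ref{Pblow} on this set, with $w=0$ and with $\ell^2\gamma$, $\ell^{2k-2}P$, $\ell^{-2}T$ in place of $\gamma$, $P$, $T$. If $\tilde u$ is the resulting solution, then
\[
u(t,x)=\ell^{-2\sigma}\tilde u\big(\ell^{-2}(t-T),\ell^{-1}(x-x_0)\big)
\]
solves (CGL). It has the stated properties by \eqref{close} and $|h|\le C\rho^{1/3}$.
\end{proof}

\section{Proof of Theorem \ref{T1} (Sufficiency)}

Let $q\le2^*$. The following inequality replaces elliptic $H^2$ regularity. Its proof uses Hedberg's device \cite{He}.

\begin{Lem}\label{LH}
If $2\le r<\infty$ and $u\in D\cap L^r$, then $\big||u|^{1+2r/N}\big|_2\le C(N,r)\,|u|_r^{2r/N}|\Delta u|_2$.
\end{Lem}

\begin{proof}
Write $u=e^{t\Delta}u-\int_0^te^{s\Delta}\Delta u\,ds$. Let $g$ be the Hardy--Littlewood maximal function of the zero extension of $\Delta u$. Domination by the Gauss kernel gives, for almost every $x$ and all $t>0$,
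\[
|u(x)|\le Ct^{-N/(2r)}|u|_r+t\,g(x).
\]
Choose $t$ so that the first term equals $|u(x)|/2$. Then $|u(x)|^{1+2r/N}\le C|u|_r^{2r/N}g(x)$, and the maximal theorem in $L^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of existence]
Put $\bar m=\max\{m,4/N\}$, $p=2\bar m+2$ and $r=N\bar m/2\in[2,2^*]$. Let $\|\cdot\|_p$ be the norm of $L^p((0,S)\times\Omega)$. Lemma \ref{LH} and Sobolev's inequality give $\|u\|_p\le C\|u\|_{\cW^S}$, uniformly in $S$. Let $F_1(u)=bF(u)+\gamma u$. Since $|z|^m\le1+|z|^{\bar m}$, H\"older's inequality gives
\begin{align*}
\|F_1(u)\|_{\cH^S}&\le C\big(\sqrt S\,\|u\|_{\cW^S}+\|u\|_p^{\bar m+1}\big),\\
\|F_1(u)-F_1(v)\|_{\cH^S}&\le C\big(\sqrt S+\|u\|_p^{\bar m}+\|v\|_p^{\bar m}\big)\|u-v\|_{\cW^S}.
\end{align*}
Let $u_1\in\cW^T$ solve the linear problem with data $(u_0,f)$. Fix a small $\eta>0$. Then take $S$ so small that $\|u_1\|_p<\eta$ and $\sqrt S(\|u_1\|_{\cW^T}+1)<\eta^2$. By \eqref{MR}, the map
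\[
u\mapsto u_1+\int_0^te^{(t-s)a\Delta}F_1(u(s))\,ds
\]
sends the ball $\|u-u_1\|_{\cW^S}\le\eta$ into itself and has Lipschitz constant at most $1/2$. Its fixed point is a strong solution. The same $S$ and $\eta$ serve for all nearby data, and subtracting the fixed point equations gives the Lipschitz dependence.

If $F(u)\in\cH^{T_m}$, then $u\in\cW^{T_m}$ by \eqref{MR} applied to $e^{-\gamma t}u$. The solution can then be restarted at $T_m$ unless $T_m=T$. This proves the alternative.
\end{proof}

\begin{proof}[Proof of uniqueness]
We split the potential as in Brezis \& Cazenave \cite{BC}. Let $u,v\in C([0,S];H^1_0)$ be solutions with the same data, and put $w=u-v$. Then $w_t\in C([0,S];H^{-1})$. Both orbits are compact in $L^q$, so
\[
\varepsilon(R):=\sup_t\big(|u\mathbf 1_{\{|u|>R\}}|_q^m+|v\mathbf 1_{\{|v|>R\}}|_q^m\big)\to0\qquad\text{as }R\to\infty.
\]
Testing the equation for $w$ with $w$, we obtain
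\[
\frac12\frac d{dt}|w|_2^2+\lambda|\nabla w|_2^2\le C(1+R^m)|w|_2^2+C\varepsilon(R)|w|_q^2.
\]
Since $|w|_q\le C|w|_{H^1}$, a large $R$ and Gronwall's inequality give $w=0$.
\end{proof}

Thus (a) implies (b) and the additional assertions. Clearly (b) implies (c).

\section{Proof of Theorem \ref{T3} and of Theorem \ref{T1} (Necessity)}

Let $q>2^*$, so that $N\ge3$ and $N-2-4/m>0$. We may assume $0\in\Omega$. The space $C_c^\infty(\Omega\setminus\{0\})$ is dense in $E$. Indeed, truncation reduces the claim to bounded functions. Since a point has zero capacity, these are $H^1$ limits of uniformly bounded functions in $C_c^\infty(\Omega\setminus\{0\})$, and such sequences also converge in $L^q$.

\begin{proof}[Proof of (i)]
For a strong solution, $t\mapsto u(t,x)$ is absolutely continuous for almost every $x$. Hence
\[
|u_0|_q^q\le\int_0^S\!\!\int_\Omega\big(S^{-1}|u|^q+q|u|^{q-1}|u_t|\big)
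\le\|F(u)\|_{\cH^S}\big(S^{-1}\|u\|_{\cH^S}+q\|u_t\|_{\cH^S}\big)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
We concentrate a blow-up solution by scaling, as is customary for supercritical problems (cf.\ \cite{CCT}). Let $w\in C_c^\infty(\Omega\setminus\{0\})$, and let $P=|x|^{2k}$ with $k\ge\max\{2,mN/4\}$. For all small $\ell$, Proposition \ref{Pblow} applies to the set $\ell^{-1}\Omega$, the coefficient $\ell^2\gamma$ and the background $\ell^{2/m}w(\ell\,\cdot)$. It gives solutions $\tilde u_\ell$ on an interval $[-T_*,0)$ independent of $\ell$. Then
\[
u_\ell(t,x)=\ell^{-2/m}\tilde u_\ell(\ell^{-2}t-T_*,x/\ell)
\]
solves (CGL) on $[0,\ell^2T_*)$. Its $L^2$ norm tends to infinity at the final time, by \eqref{close} and $\int_{B_1}|x|^{-4k/m}dx=\infty$.

Moreover, $u_\ell(0)-w=\ell^{-2/m}\psi_\ell(\cdot/\ell)$, where $\psi_\ell\in C_c^\infty(B_2)$ is bounded in $C^1$. Therefore
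\[
|u_\ell(0)-w|_{H^1}^2+|u_\ell(0)-w|_q^q\le C\ell^{N-2-4/m}\to0\qquad\text{as }\ell\to0.\qedhere
\]
\end{proof}

For integers $n\ge1/T$, let $\Sigma_n$ be the set of $u_0\in E$ that have a strong solution on $[0,1/n]$ with
\[
\|u\|_{\cW^{1/n}}+\|F(u)\|_{\cH^{1/n}}\le n.
\]
The data admitting a strong solution are exactly those in $\bigcup\Sigma_n$. Each $\Sigma_n$ is closed in $E$. Indeed, any sequence of such solutions has a subsequence that converges weakly together with $u_t$ and $\Delta u$, and almost everywhere by local compactness. Along it, $F(u)$ converges weakly in $\cH^{1/n}$ to $F$ of the limit. So the equation, the initial condition and the bound pass to the limit.

\begin{proof}[Proof of (iii)]
Suppose that (CGL) is uniquely solvable for all data in an open ball of $E$. By Baire's theorem, some $\Sigma_n$ contains a non-empty open subset of this ball. By (ii), that subset contains a datum with a solution whose $L^2$ norm blows up before time $1/n$. The same datum has a strong solution on $[0,1/n]$, which contradicts uniqueness.
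\end{proof}

Part (iii) shows that (c) implies (a) in Theorem \ref{T1}, whose proof is now complete.

\begin{proof}[Proof of (iv)]
Here $b=ca$ with $c>0$, and we use a localized form of the energy in \cite{CDW}. By Baire's theorem it suffices to show that $\Sigma_n$ has empty interior. Otherwise the interior contains some $w\in C_c^\infty(\Omega\setminus\{0\})$. Fix $\psi\in C_c^\infty(\R^N)\setminus\{0\}$ with $|\psi|_q$ small. The function $\ell^{-N/q}\psi(\cdot/\ell)$ has $L^q$ norm $|\psi|_q$ and tends to $0$ in $H^1$. Hence $u_0=w+\ell^{-N/q}\psi(\cdot/\ell)\in\Sigma_n$ for all small $\ell$. Let $u$ be a corresponding solution.

Take $\eta\in C_c^\infty(\Omega\setminus\supp w)$ with $0\le\eta\le1$ and $\eta=1$ near $0$, and put
\[
I(t)=|\eta u|_2^2,\qquad H(t)=\int\eta^2\Big(\frac12|\nabla u|^2-\frac cq|u|^q\Big)dx.
\]
Both are absolutely continuous. As $\ell\to0$, we have $I(0)\to0$ and $H(0)\to-2\delta$, where $\delta=c|\psi|_q^q/(2q)$. The equation gives, with $C$ independent of $\ell$,
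\begin{align*}
H'&=-\frac\lambda{|a|^2}|\eta u_t|_2^2+\Re\Big(\frac\gamma a\eta u-2\nabla\eta\cdot\nabla u,\ \eta u_t\Big)\le C,\\
\tfrac12I'&\ge\lambda\int\eta^2\big(c|u|^q-|\nabla u|^2\big)dx-CI^{1/2}\ge-2\lambda H-CI^{1/2}.
\end{align*}
Also $I(t)\le2I(0)+2n^2t$. So there is $t_0>0$, independent of small $\ell$, such that $I^{1/2}|u_t|_2\ge I'/2\ge\lambda\delta$ almost everywhere on $[0,t_0]$. Consequently
\[
n^2\ge\int_0^{t_0}|u_t|_2^2\,dt\ge\int_0^{t_0}\frac{\lambda^2\delta^2}{2I(0)+2n^2t}\,dt.
\]
The right-hand side tends to infinity as $\ell\to0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T4}}

Let $m_*=4/(N-2)$ and $\Lambda=\frac{N-2}2+y\cdot\nabla$. Let
\[
Q(y)=\Big(1+\frac{|y|^2}{N(N-2)}\Big)^{-(N-2)/2}
\]
be the Aubin--Talenti solution of $-\Delta Q=Q^{m_*+1}$. For small real $\omega$ we solve
\begin{equation}\label{prof}
-A_{\omega,m}W=ae^{i\phi}|W|^mW,\qquad A_{\omega,m}=a\Delta+\omega^2\Big(\frac1m+\frac12y\cdot\nabla\Big)+i\omega,
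\end{equation}
for $(W,m,\phi)$ near $(Q,m_*,0)$. Continuation from real ground states was used for standing waves in \cite{CDP}. Here the exponent $m$ is one of the unknowns.

\begin{Lem}\label{LG}
Let $0<s<N-2$. For $(\omega,m)$ near $(0,m_*)$, there are compact operators $\cG_{\omega,m}:\cC_{-N-1}\to\cC_{-s}$, preserving radial symmetry, such that $-A_{\omega,m}\cG_{\omega,m}g=ag$, $\cG_{0,m}=(-\Delta)^{-1}$, and
\begin{equation}\label{decay}
|\nabla^j\cG_{\omega,m}g(y)|\le C\langle y\rangle^{2-N-j}\|g\|_{\cC_{-N-1}}\qquad(j=0,1).
\end{equation}
Both $\cG_{\omega,m}$ and $\partial_m\cG_{\omega,m}$ are norm continuous in $(\omega,m)$.
\end{Lem}

\begin{proof}
Let $\|g\|_{\cC_{-N-1}}=1$ and $\xi=1+\omega^2\theta$. Define
\[
\cG_{\omega,m}g=a\int_0^\infty z(\theta,\cdot)\,\frac{d\theta}\xi,\qquad z(\theta,y)=\xi^{1/m+i/\omega}(G_\theta*g)(\sqrt\xi\,y),
\]
where $\xi^{i/\omega}$ means $1$ if $\omega=0$. The explicit form of $G_\theta$ gives
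\[
|\nabla^jG_\theta*g(x)|\le C(1+1/\theta)^{j/2}(1+\theta+|x|^2)^{-(N+j)/2}\qquad(j=0,1).
\]
Substitute $\vartheta=\theta/\xi$, so that $d\theta=\xi^2d\vartheta$ and $1+\theta=\xi(1+(1-\omega^2)\vartheta)$. Then
\[
|\nabla^jz|\,\frac{d\theta}\xi\le C\xi^{1/m+1-N/2}(1+1/\vartheta)^{j/2}(1+\vartheta+|y|^2)^{-(N+j)/2}\,d\vartheta.
\]
The exponent of $\xi$ is close to $-(N-2)/4<0$. Integration proves \eqref{decay}, and compactness follows from Ascoli's theorem. The same bounds hold for $\partial_m\cG_{\omega,m}$, since the negative exponent absorbs a factor $\log\xi$.

For both operators, the regions $|y|\ge R$, $\theta\le1/R$ and $\theta\ge R$ contribute uniformly little to the operator norm when $R$ is large. For the last region we use $1\le\xi\le1+\theta$ and $|G_\theta*g|\le C(1+\theta)^{-N/2}$. On the remaining compact region the integrands are continuous in $(\omega,m)$, uniformly in $g$. This proves norm continuity.

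Finally, $\xi z_\theta=A_{\omega,m}z$, $z(0)=g$, and $z\to0$ uniformly as $\theta\to\infty$. Hence $-A_{\omega,m}\cG_{\omega,m}g=ag$ in the sense of distributions.
\end{proof}

\begin{Lem}\label{Lcurve}
For small $\omega$, equation \eqref{prof} has a solution $(W,m,\phi)$ with $W\ne0$ and $|\nabla^jW|\le C\langle y\rangle^{2-N-j}$ for $j=0,1$. The numbers $m$ and $\phi$ depend continuously on $\omega$, with $m(0)=m_*$ and $\phi(0)=0$. Moreover, $m>m_*$ when $\alpha\omega>0$.
\end{Lem}

\begin{proof}
Since $(N-2)(m_*+1)=N+2$, we can fix $s<N-2$ with $s(m_*+1)>N+1$. For $m$ near $m_*$, the map $(W,m)\mapsto|W|^mW$ is then of class $C^1$ from $\cC_{-s}\times\R$ to $\cC_{-N-1}$, over the reals. On radial functions consider
\[
\Psi(W,m,\phi;\omega)=W-e^{i\phi}\cG_{\omega,m}(|W|^mW).
\]
It vanishes at $(Q,m_*,0;0)$. Its derivative in $(W,m,\phi)$ at this point is
\begin{equation}\label{der}
(w,m',\phi')\mapsto w-(-\Delta)^{-1}\big[Q^{m_*}(w+m_*\Re w)+(m'\log Q+i\phi')Q^{m_*+1}\big].
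\end{equation}
The part acting on $w$ is a compact perturbation of the identity. Its kernel is spanned by $\Lambda Q$ and $iQ$. Indeed, for $w$ in the kernel, $\Re w$ and $\Im w$ are regular solutions of linear radial equations, and so are determined by their values at $0$.

Restrict $w$ to a closed complement of this kernel. Then \eqref{der} is Fredholm of index zero. Suppose that it annihilates $(w,m',\phi')$. We apply $-\Delta$ and take real inner products with $iQ$ and $\Lambda Q$, which \eqref{decay} permits. This gives
\[
\phi'\int Q^{2^*}=0,\qquad m'\int Q^{m_*+1}\log Q\;\Lambda Q=0.
\]
Differentiating $\int Q^{q-1}\Lambda Q=(\frac{N-2}2-\frac Nq)\int Q^q$ at $q=2^*$ shows that the last integral equals $N(2^*)^{-2}\int Q^{2^*}\ne0$. So $m'=\phi'=0$ and $w=0$, and \eqref{der} is an isomorphism. The implicit function theorem with a continuous parameter now gives a continuous curve of zeros of $\Psi$. These solve \eqref{prof} and obey \eqref{decay}.

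It remains to find the sign of $m-m_*$. Since $N\ge5$, the functions $W$ and $y\cdot\nabla W$ are bounded in $L^2$, and \eqref{prof} gives $W\in H^2$. As $\omega\to0$, we have $W\to Q$, $F(W)\to Q^{m_*+1}$ and $\Lambda W\rightharpoonup\Lambda Q$ in $L^2$. Write \eqref{prof} as
\[
-\Delta W=\frac{i\omega}aW+e^{i\phi}F(W)+O_{L^2}(\omega^2).
\]
The imaginary part of its inner product with $W$ gives $\phi=O(\omega)$. Next, with $q=m+2$, integration by parts gives
\[
\Re(\Delta W,\Lambda W)=0,\quad \Re(W,\Lambda W)=-|W|_2^2,\quad \Re(F(W),\Lambda W)=\Big(\frac{N-2}2-\frac Nq\Big)|W|_q^q.
\]
The imaginary parts of $(W,\Lambda W)$ and $(F(W),\Lambda W)$ tend to $0$, because $Q$ is real. Since $\Re(i/a)=\alpha/|a|^2$, the real inner product of the equation with $\Lambda W$ yields
\[
\cos\phi\,\Big(\frac{N-2}2-\frac Nq\Big)|W|_q^q=\frac{\alpha\omega}{|a|^2}|W|_2^2+o(\omega).
\]
Hence $q>2^*$ for small $\omega$ with $\alpha\omega>0$.
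\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{Lcurve} and the intermediate value theorem, every $q$ in some interval $(2^*,2^*+\delta)$ equals $m(\omega)+2$ for a small $\omega\ne0$. Put $b=ae^{i\phi(\omega)}$, which has positive real part. By \eqref{prof},
\[
u(t,x)=(\omega^2t)^{-1/m}\,t^{-i/\omega}\,W\Big(\frac x{|\omega|\sqrt t}\Big)
\]
solves $u_t=a\Delta u+bF(u)$ for $t>0$. With $\nu=N/2-2/m-1$, scaling gives
\[
|u|_2^2=Ct^{\nu+1},\qquad |\nabla u|_2^2=C't^\nu,\qquad |u_t|_2^2+|\Delta u|_2^2+|F(u)|_2^2=C''t^{\nu-1},
\]
with finite positive constants. The inequality $q>2^*$ means exactly that $\nu>0$. Therefore $u$ is a strong solution on $[0,T]$ with $u(0)=0$, and $u(t)\ne0$ for $t>0$.
\end{proof}

\end{document}
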